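\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\pto}{\stackrel{p}{\rightarrow}}
\newcommand{\dto}{\stackrel{d}{\rightarrow}}
\newcommand{\hs}{\hat{\sigma}_n^2}

\title{An elementary bound for convolved subsampling\\ with applications to block bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The block bootstrap distribution of a sample mean is a normalized self-convolution of a subsampling distribution. Tewes, Politis and Nordman proved that such convolutions, of any order, are consistent for a normal limit whenever the subsampling distribution and its variance are. We obtain their theorem from one explicit inequality, whose proof needs only Fubini's theorem and the inequalities of Cauchy--Schwarz and Chebyshev. No subsequences, uniform integrability or facts about the Mallows metric are involved. Since the error term is affine in the subsampling variance, a single expectation also gives consistency of that variance. This leads to a short proof of their block bootstrap theorem for non-stationary, strongly mixing series, which settled a conjecture of Politis, Romano and Wolf, under a slightly weaker mixing condition.
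\end{abstract}

\section{Introduction}

Sampling distributions for dependent data are often estimated from blocks of consecutive observations. Subsampling \cite{PR} recomputes a statistic on every block, while the block bootstrap \cite{K,LS} joins randomly drawn blocks into a new series. For the sample mean, the second estimator is a centered and scaled self-convolution of the first. Politis, Romano and Wolf \cite{PRW} noticed this and used it when the number of resampled blocks diverges. They conjectured that, for non-stationary mixing series, the bootstrap needs no stronger assumptions than subsampling does, as Radulovi\'c \cite{Rad} had found in the stationary case.

Tewes, Politis and Nordman \cite{TPN}, hereafter TPN, developed the idea into a general theory. Their main result, Theorem~1, states that consistency of the subsampling distribution and of its variance, for a normal limit, passes to convolutions of arbitrary order. Their Theorem~5 applies this to confirm the conjecture. (We follow the numbering of the 2017 preprint.) Their proof of Theorem~1, the only one we know that covers all orders of convolution, works in the Mallows metric \cite{M}. It extracts almost surely convergent subsequences, controls the subsampling mean by a lemma on tightness and uniform integrability, and invokes Lemmas~8.3, 8.7 and 8.8 of Bickel and Freedman \cite{BF}.

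We give a direct proof. Couple a draw $Y$ from the subsampling distribution with a normal variable $Z$ through their quantiles. In
\[
\var(Y-Z)=\var(Y)+\var(Z)-2\,\cov(Y,Z),
\]
the first two terms are controlled by hypothesis, so only a \emph{lower} bound on the covariance is needed. That covariance is the integral of a nonnegative function which is uniformly close to the normal density. The tails can therefore only help, and need no estimate. The subsampling mean does not enter at all.

The ingredients are classical. Coupling independent sums term by term is the idea of \cite{M,BF}, and we share it with TPN; see \cite{JS,C} for its use in proving central limit theorems. Writing a covariance as an integral over level sets is due to Hoeffding \cite{H}. Our contribution is the resulting one-sided bound, which replaces all of the compactness arguments above. It also removes the need for TPN's theory of variance estimation (their Theorem~3) in the application to the bootstrap.

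Section~\ref{sec:setup} defines the estimators. Section~\ref{sec:main} states the inequality and the main theorem, and Section~\ref{sec:app} treats mixing series. Section~\ref{sec:concl} concludes, and the Appendix contains all proofs.

\section{Description of the estimators}\label{sec:setup}

\subsection{Problem background and the subsampling distribution}

Let $t_n=t_n(X_1,\ldots,X_n)$ estimate a real parameter $t(P)$. The target is the distribution function $F_n$ of $T_n\equiv\tau_n(t_n-t(P))$, where $\tau_n>0$. For a block length $b\equiv b_n<n$, put $N\equiv n-b+1$ and $t_{n,b,i}\equiv t_b(X_i,\ldots,X_{i+b-1})$. The subsampling distribution is
\[
S_n(x)\equiv\frac1N\sum_{i=1}^N I\big(\tau_b[t_{n,b,i}-t_n]\le x\big),\qquad x\in\mathbb R,
\]
and we denote its mean and variance by $m_n$ and $\hs$.

Write $\Phi$ and $\varphi$ for the standard normal distribution function and density, $\Phi_\sigma\equiv\Phi(\cdot/\sigma)$, and $\|\cdot\|$ for the supremum norm. For a fixed $\sigma>0$, the two basic conditions are
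\begin{gather}
T_n\dto N(0,\sigma^2),\label{eq:clt}\\
\|S_n-\Phi_\sigma\|\pto0.\label{eq:sub}
\end{gather}
We use P\'olya's observation that pointwise convergence of distribution functions to $\Phi_\sigma$, in probability or otherwise, is automatically uniform. Indeed, if $\Phi_\sigma(x_j)=j/r$ for $0<j<r$, then monotonicity gives $\|F-\Phi_\sigma\|\le 1/r+\max_j|F(x_j)-j/r|$ for every distribution function $F$.

\subsection{Self-convolution and its relation to the block bootstrap}

Given a distribution function $S$ with mean $m$ and an integer $k\ge1$, let $S^{[k]}$ be the distribution function of
\[
k^{-1/2}\sum_{j=1}^k(Y_j-m),\qquad Y_1,\ldots,Y_k\ \text{iid from } S.
\]
The convolved subsampling estimator is $C_{n,k}\equiv S_n^{[k]}$.

Suppose that $t_n=\bar X_n$ and $\tau_n=\sqrt n$, and let $\bar X^*$ be the average of $k$ blocks drawn with replacement from the $N$ available. Then $\bar X^*$ is also the average of the $k$ block means, so $\sqrt{kb}\,(\bar X^*-\E_*\bar X^*)$ has resampling distribution $C_{n,k}$. In this case $C_{n,k}$ and $\hs$ are the block bootstrap estimators of distribution and variance.

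\section{Basic results for convolved subsampling}\label{sec:main}

Nothing in this section requires assumptions on the dependence of $\{X_t\}$.

\subsection{Convolution of a nearly normal distribution}

Our starting point is a deterministic inequality.

\begin{proposition}\label{prop}
Let $S$ be a distribution function with finite variance $v$, and let $\sigma>0$. Then
\[
\Delta\equiv\frac{v}{\sigma^2}-1+5\,\|S-\Phi_\sigma\|^{1/4}\ \ge\ 0
\qquad\text{and}\qquad
\sup_{k\ge1}\|S^{[k]}-\Phi_\sigma\|\le2\Delta^{1/3}.
\]
\end{proposition}

Taking $S=S_n$ gives the main theorem at once.

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:sub} holds and that $\max\{\hs-\sigma^2,0\}\pto0$. Then, as $n\to\infty$,
\begin{equation}\label{eq:concl}
\sup_{k\ge1}\|C_{n,k}-\Phi_\sigma\|\pto0\qquad\text{and}\qquad\hs\pto\sigma^2.
\end{equation}
If \eqref{eq:clt} holds as well, then $\sup_{k\ge1}\|C_{n,k}-F_n\|\pto0$.
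\end{theorem}

Theorem~1 of TPN assumes \eqref{eq:sub} and $\hs\pto\sigma^2$, and draws these conclusions for $C_{n,k_n}$ along an arbitrary sequence $k_n$ of positive integers. It is thus contained in Theorem~\ref{thm:main}. Because of the supremum, $k_n$ may also be chosen from the data.

\subsection{Role of the subsampling variance}

The quantity $\Delta$ is nonnegative and affine in $v$. It is therefore enough to check the variance condition in expectation.

\begin{corollary}\label{cor:mean}
If \eqref{eq:sub} holds and $\limsup_{n}\E\hs\le\sigma^2$, then \eqref{eq:concl} holds and $\E|\hs-\sigma^2|\to0$.
\end{corollary}

To apply this, define $T_{b,i}\equiv\tau_b[t_{n,b,i}-t(P)]$. These variables differ from the atoms of $S_n$ by a common shift, so
\begin{equation}\label{eq:second}
\hs\le\frac1N\sum_{i=1}^N T_{b,i}^2 .
\end{equation}

\noindent{\sc Remark 1}: For a stationary series, \eqref{eq:second} gives $\E\hs\le\E T_b^2$. Hence \eqref{eq:concl} follows from \eqref{eq:sub} whenever $\E T_b^2\to\sigma^2$. This applies under long memory too; compare Corollary~4 of TPN.

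\medskip
The variance condition cannot be dropped. The next statement is the necessity half of Corollary~1 of TPN, without its side conditions.

\begin{corollary}\label{cor:nec}
If $\|C_{n,k_n}-\Phi_\sigma\|\pto0$ for every sequence $k_n\to\infty$, then $\hs\pto\sigma^2$. In particular, under \eqref{eq:sub}, the two statements in \eqref{eq:concl} are equivalent.
\end{corollary}

\section{Applications to mixing series}\label{sec:app}

Let $\alpha(k)$ be the supremum of $|P(A\cap B)-P(A)P(B)|$ over all $i$, all $A\in\sigma(X_t:t\le i)$ and all $B\in\sigma(X_t:t\ge i+k)$. The sequence $\alpha(k)$ is nonincreasing, and $\{X_t\}$ is called strongly mixing if $\alpha(k)\to0$. Stationarity is not assumed in this section.

\subsection{General statistics under mixing}

Put $D_n(x)\equiv N^{-1}\sum_{i=1}^NP(T_{b,i}\le x)$.

\begin{theorem}\label{thm:mix}
Let $\{X_t\}$ be strongly mixing. Suppose that $b/n\to0$, that $T_n=o_p(\tau_n/\tau_b)$, and that $D_n(x)\to\Phi_\sigma(x)$ for all $x$. Then \eqref{eq:sub} holds. So does \eqref{eq:concl}, under either of the following conditions:
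\begin{itemize}
\item[(a)] $\limsup_n N^{-1}\sum_{i=1}^N\E T_{b,i}^2\le\sigma^2$;
\item[(b)] $\lim_{M\to\infty}\limsup_n P\big(N^{-1}\sum_{i=1}^NT_{b,i}^2I(|T_{b,i}|>M)>\epsilon\big)=0$ for each $\epsilon>0$.
\end{itemize}
If \eqref{eq:clt} also holds, then $\Phi_\sigma$ may be replaced by $F_n$ in these conclusions.
\end{theorem}

Case (b) contains Theorem~4 of TPN. The assertion \eqref{eq:sub} is known \cite{PR,PRW}, and we include its usual short proof. Only case (a) is needed for sample means.

\subsection{Block bootstrap for non-stationary sample means}

Fitzenberger \cite{F} justified the block bootstrap for non-stationary mixing series with more than four moments, and \cite{PRW} relaxed his restriction on the block length. TPN reduced the moment requirement to order $2+\delta$, assuming $\sum_k\alpha(k)^{\delta/(2+\delta)}<\infty$. Since $\alpha$ is nonincreasing, that assumption implies
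\begin{equation}\label{eq:rate}
k\,\alpha(k)^{\delta/(2+\delta)}\to0\quad\text{as }k\to\infty,
\end{equation}
so the next result contains their Theorem~5.

\begin{theorem}\label{thm:boot}
Let $\{X_t\}$ have common mean $\mu$. For some $\delta>0$, suppose that $\sup_t\E|X_t|^{2+\delta}<\infty$ and that \eqref{eq:rate} holds. Suppose also that, for some $\sigma>0$, the sums $T_{n,i}\equiv n^{-1/2}\sum_{t=i}^{i+n-1}(X_t-\mu)$ satisfy
\begin{equation}\label{eq:var}
\sup_{i\ge1}|\var(T_{n,i})-\sigma^2|\to0\quad\text{as }n\to\infty.
\end{equation}
Then \eqref{eq:clt} holds for $T_n=\sqrt n(\bar X_n-\mu)$. If $b\to\infty$ and $b/n\to0$, then \eqref{eq:sub} and \eqref{eq:concl} hold too, and the block bootstrap is consistent for $F_n$ uniformly in the number of resampled blocks.
\end{theorem}

\noindent{\sc Remark 2}: The main input is a central limit theorem for $T_{n,i}$ that is uniform in $i$. TPN obtain it by truncating the variables and adapting a proof in \cite{AL}. We claim no novelty for such a limit theorem: see Herrndorf \cite{Her} for non-stationary series, and Merlev\`ede and Peligrad \cite{MP} for stationary series with non-summable rates. We prove it anyway, so that no step is left to a citation. The proof uses the classical blocking method, together with the device of deleting nearby terms inside a covariance, familiar from \cite{Bol}. The blocks are short enough that Minkowski's inequality verifies Lyapunov's condition, so neither truncation nor a moment inequality for mixing sums is needed.

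\section{Concluding remarks}\label{sec:concl}

Consistency of convolved subsampling for a normal limit comes down to a lower bound for one covariance. The same bound shows that the subsampling variance cannot be too small asymptotically, so that an upper bound on its mean suffices in applications. We have not tried to optimize the exponents in Proposition~\ref{prop}. Nor have we revisited the other results of TPN, such as their Theorem~2, in which $S_n$ need not have a normal limit, or their treatment of spatial and independent data.

\appendix
\section{Proofs of the main results}

The first two proofs below form the complete argument for the main theorem.

\medskip
\noindent\textbf{Proof of Proposition~\ref{prop}.}
By rescaling, take $\sigma=1$, and put $\varepsilon=\|S-\Phi\|$. For $U$ uniform on $(0,1)$, let $Z=\Phi^{-1}(U)$ and $Y=\inf\{y:S(y)\ge U\}$. Then $Z\sim\Phi$, $Y\sim S$, and $Y>x$ exactly when $U>S(x)$. Multiply the identity $Y=\int[I(Y>x)-I(x<0)]\,dx$ by $Z$ and take expectations. As $\E|YZ|<\infty$ and $\E Z=0$, Fubini's theorem gives
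\[
\cov(Y,Z)=\int g(S(x))\,dx,\qquad\text{where } g(u)\equiv\E[Z\,I(U>u)]=\varphi(\Phi^{-1}(u))\ge0
\]
and $g(0)=g(1)=0$. By Cauchy--Schwarz, $|g(u)-g(w)|\le|u-w|^{1/2}$. Since $g(\Phi(x))=\varphi(x)$, it follows that
\[
\varphi(x)-g(S(x))\le\min\{\varphi(x),\varepsilon^{1/2}\}\le\varepsilon^{1/4}\varphi(x)^{1/2}.
\]
Integrating, with $\int\varphi^{1/2}=(8\pi)^{1/4}<5/2$, we get $1-\cov(Y,Z)\le\frac52\varepsilon^{1/4}$. Therefore
\[
0\le\var(Y-Z)=v+1-2\,\cov(Y,Z)\le\Delta .
\]

Now take iid copies $(Y_j,Z_j)$ of $(Y,Z)$, and set $A=k^{-1/2}\sum_{j=1}^k(Y_j-\E Y)$ and $G=k^{-1/2}\sum_{j=1}^kZ_j$. Then $A\sim S^{[k]}$, $G\sim\Phi$ and $\E(A-G)^2=\var(Y-Z)\le\Delta$. By Chebyshev's inequality, for all $x$ and all $\eta>0$,
\[
|S^{[k]}(x)-\Phi(x)|\le P(|G-x|\le\eta)+P(|A-G|>\eta)\le\eta+\Delta/\eta^2 .
\]
Choose $\eta=\Delta^{1/3}$, or let $\eta\downarrow0$ if $\Delta=0$. $\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
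Put $\varepsilon_n=\|S_n-\Phi_\sigma\|$ and $\Delta_n=\hs/\sigma^2-1+5\varepsilon_n^{1/4}$. For every sample, Proposition~\ref{prop} gives $\Delta_n\ge0$ and
\begin{equation}\label{eq:two}
\sup_{k\ge1}\|C_{n,k}-\Phi_\sigma\|\le2\Delta_n^{1/3},\qquad|\hs/\sigma^2-1|\le\Delta_n+5\varepsilon_n^{1/4}.
\end{equation}
The hypotheses give $\varepsilon_n\pto0$ and $\Delta_n\pto0$, which proves \eqref{eq:concl}. Under \eqref{eq:clt} we have $\|F_n-\Phi_\sigma\|\to0$, and the last claim follows by the triangle inequality. $\Box$

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:mean}.}
As $\varepsilon_n\le1$ and $\varepsilon_n\pto0$, we have $\E\varepsilon_n^{1/4}\to0$. Hence $\limsup_n\E\Delta_n\le0$. Since $\Delta_n\ge0$, this means $\Delta_n\to0$ in $L^1$. Now apply \eqref{eq:two}. $\Box$

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:nec}.}
Let $\Phi_0(x)=I(x\ge0)$. For fixed $n$ and every sample, the central limit theorem for iid variables gives $\|C_{n,k}-\Phi_{\hat\sigma_n}\|\to0$ as $k\to\infty$. So there are nonrandom $k_n\ge n$ with $P(\|C_{n,k_n}-\Phi_{\hat\sigma_n}\|>1/n)\le1/n$. The hypothesis, applied to this sequence, yields $\Phi_{\hat\sigma_n}(1)\pto\Phi_\sigma(1)$. As $s\mapsto\Phi_s(1)$ is strictly decreasing on $[0,\infty)$, we get $\hat\sigma_n\pto\sigma$. The equivalence then follows from Theorem~\ref{thm:main}. $\Box$

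\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:mix}.}
Let $\tilde S_n$ be the empirical distribution function of $T_{b,1},\ldots,T_{b,N}$, so that $\E\tilde S_n(x)=D_n(x)$. The covariance of $I(T_{b,i}\le x)$ and $I(T_{b,j}\le x)$ is at most $1$ in general, and at most $\alpha(|i-j|-b+1)$ when $|i-j|\ge b$. Thus
\[
\var(\tilde S_n(x))\le\frac2N\Big(b+\sum_{k=1}^N\alpha(k)\Big)\to0 .
\]
So $\tilde S_n(x)\pto\Phi_\sigma(x)$ for each $x$, and hence $\|\tilde S_n-\Phi_\sigma\|\pto0$. Since $S_n(x)=\tilde S_n(x+\tau_bT_n/\tau_n)$ and the shift is $o_p(1)$, \eqref{eq:sub} follows.

Under (a), combine \eqref{eq:second} with Corollary~\ref{cor:mean}. Under (b), note that for $M>0$,
\[
\int\min\{x^2,M^2\}\,d\tilde S_n(x)=\int_0^M2y\,\Big(\int_{|x|>y}d\tilde S_n(x)\Big)dy\le\sigma^2+2M^2\|\tilde S_n-\Phi_\sigma\| .
\]
By \eqref{eq:second}, therefore,
\[
\hs-\sigma^2\le2M^2\|\tilde S_n-\Phi_\sigma\|+\frac1N\sum_{i=1}^NT_{b,i}^2I(|T_{b,i}|>M).
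\]
Letting $n\to\infty$ and then $M\to\infty$ shows that $\max\{\hs-\sigma^2,0\}\pto0$, so Theorem~\ref{thm:main} applies. The last claim follows from $\|F_n-\Phi_\sigma\|\to0$. $\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:boot}.}
It suffices to show that
\begin{equation}\label{eq:unif}
T_{n,i_n}\dto N(0,\sigma^2)\quad\text{for every sequence } i_n\ge1 .
\end{equation}
Indeed, \eqref{eq:unif} includes \eqref{eq:clt}, and it implies $\sup_i|P(T_{n,i}\le x)-\Phi_\sigma(x)|\to0$ for each $x$. If $b\to\infty$ and $b/n\to0$, it follows that $D_n(x)\to\Phi_\sigma(x)$ and $T_n=o_p(\sqrt{n/b})$. Condition (a) holds by \eqref{eq:var}, and Theorem~\ref{thm:mix} gives the remaining claims.

To prove \eqref{eq:unif}, assume $\mu=0$ and put $p=(2+\delta)/\delta$, so that $k^p\alpha(k)\to0$. By \eqref{eq:var} and the moment bound, there is a constant $C$ such that any sum of $l$ consecutive $X_t$ has second moment at most $Cl$. Choose integers $1\le q\le\ell$, depending on $n$, with
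\begin{equation}\label{eq:blocks}
q/\ell\to0,\qquad\ell^{1+p}/n\to0,\qquad n\alpha(q)/\ell\to0 .
\end{equation}
Such integers exist. For fixed $\eta\in(0,1)$, the choice $\ell=\lceil\eta n^{1/(1+p)}\rceil$, $q=\lceil\eta\ell\rceil$ gives the three limits $\eta$, $\eta^{1+p}$ and $0$, and we may then let $\eta\to0$ slowly enough with $n$.

Starting at time $i_n$, mark off $r=\lfloor n/\ell\rfloor$ consecutive blocks of length $\ell$. Let $B_j$ be $n^{-1/2}$ times the sum over the $j$th block, and let $W_j=B_1+\cdots+B_j$. Then $\E(T_{n,i_n}-W_r)^2\le C\ell/n\to0$, so we need only consider $W_r$. Since $\ell\to\infty$ and $r\ell/n\to1$, \eqref{eq:var} and Minkowski's inequality give, respectively,
\[
\sum_{j=1}^r\E B_j^2\to\sigma^2,\qquad
\sum_{j=1}^r\E|B_j|^{2+\delta}\le\Big(\frac{\ell^{1+p}}{n}\Big)^{\delta/2}\sup_t\E|X_t|^{2+\delta}\to0 .
\]
Lyapunov's theorem \cite[Theorem~27.3]{Bil} states that the sum of \emph{independent} centered variables with these two properties converges in law to $N(0,\sigma^2)$. Hence, with $\imath=\sqrt{-1}$, we have $\prod_{j=1}^r\E e^{\imath sB_j}\to e^{-\sigma^2s^2/2}$ for each real $s$.

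It remains to compare this product with $\E e^{\imath sW_r}$. Write $\cov(\xi,\zeta)=\E\xi\zeta-\E\xi\,\E\zeta$ for complex variables too. Telescoping gives
\begin{equation}\label{eq:tel}
\Big|\E e^{\imath sW_r}-\prod_{j=1}^r\E e^{\imath sB_j}\Big|\le\sum_{j=2}^r\big|\cov(e^{\imath sW_{j-1}},e^{\imath sB_j})\big| .
\end{equation}
Fix $j$, and split $W_{j-1}=V+R$, where $R$ comprises the last $q$ of the terms $n^{-1/2}X_t$. The variables $V$ and $B_j$ are more than $q$ time steps apart, so
\[
|\cov(e^{\imath sV},e^{\imath sB_j})|\le16\,\alpha(q).
\]
This is Ibragimov's inequality \cite{I}. To check it, write each real and imaginary part $\xi$ as $-1+\int_{-1}^1I(\xi>x)\,dx$; each of the four real covariances is then an integral over $[-1,1]^2$ of a function bounded by $\alpha(q)$. Next, by Cauchy--Schwarz and $|e^{\imath x}-1|\le|x|$,
\[
\big|\cov(e^{\imath sW_{j-1}}-e^{\imath sV},\,e^{\imath sB_j}-1)\big|\le s^2(\E R^2\,\E B_j^2)^{1/2}\le Cs^2\sqrt{q\ell}/n .
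\]
The last two covariances add up to the $j$th covariance in \eqref{eq:tel}. As $r\le n/\ell$, the right side of \eqref{eq:tel} is at most
\[
16\,n\alpha(q)/\ell+Cs^2\sqrt{q/\ell},
\]
which tends to zero by \eqref{eq:blocks}. L\'evy's continuity theorem now gives \eqref{eq:unif}. $\Box$

\end{document}
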